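# The Moran process on undirected graphs absorbs in cubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed fitness $r\ne1$, we prove that the Moran process on a connected $n$-vertex graph of maximum degree $\Delta$ absorbs in $O(n^2\Delta)$ expected steps from any initial state. This is tight for all $n$ and $\Delta$. It improves the bound $n^3e^{O((\log\log n)^3)}$ of Goldberg, Lapinskas and Richerby to the optimal $O(n^3)$. For a single disadvantageous mutant we obtain the tight bound $O(n\Delta)$. The same method shows that the smallest fixation probability for $r>1$ is $e^{\Theta(\sqrt{\log n})}/n$, and that the largest for $r<1$ is $\exp(-e^{\Theta(\sqrt{\log n})})$.

## 1. Introduction

Let $G=(V,E)$ be a connected simple undirected graph with $n\ge2$ vertices, degrees $d_v$ and maximum degree $\Delta$. In the Moran process [7], each vertex is either a mutant, with fitness $r>0$, or a non-mutant, with fitness $1$. At each step, a vertex chosen with probability proportional to its fitness copies its type onto a uniformly random neighbour.

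The state is the set of mutants. The *absorption time* $T$ is the number of steps until the state is $V$ (*fixation*) or $\emptyset$ (*extinction*). We write $\rho_r(G)$ for the fixation probability of a single uniformly placed mutant. Throughout, $r$ is fixed and implied constants depend only on $r$.

### Previous results

Díaz, Goldberg, Mertzios, Richerby, Serna and Spirakis [2] proved $\mathbb ET=O(n^4)$ for $r>1$, and observed that all their simulations were consistent with $O(n^3)$. For a single mutant with $r<1$ they proved $\mathbb ET=O(n^3)$. Díaz, Goldberg, Richerby and Serna [3] proved $\mathbb ET=O(n^2\Delta)$ for regular graphs.

Goldberg, Lapinskas and Richerby [5] proved that for $r\neq1$,
$$\mathbb ET\le n^3e^{O((\log\log n)^3)}.$$
They also showed that double stars need $\Omega(n^3)$ steps when $r>1$. For fixation probabilities they proved
$$\frac{e^{\Omega((\log n)^{1/3})}}{n}\le\min_G\rho_r(G)\le O(n^{-1/2})\quad(r>1),\qquad \max_G\rho_r(G)\le \exp\big(-e^{\Omega((\log n)^{1/3})}\big)\quad(r<1).$$
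The bound $O(n^{-1/2})$ comes from an infinite family of suppressors and improves a construction of Giakkoupis [4]. To my knowledge these are the best previous bounds; see [1] for a recent account of absorption times.

### New results

**Theorem 1.** Fix $r>0$ with $r\ne1$.

(a) From every initial state, $\mathbb ET=O(n^2\Delta)$. If $r>1$ and the initial state is nonempty, then also $\mathbb E[T\mid\text{fixation}]=O(n^2\Delta)$.

(b) If $r<1$ and there is a single initial mutant, then $\mathbb ET=O(n\Delta)$.

(c) For all $2\le\Delta<n$, there is an $n$-vertex tree of maximum degree at most $\Delta$ on which a single uniformly placed mutant gives $\mathbb ET=\Omega(n^2\Delta)$ if $r>1$, and $\mathbb ET=\Omega(n\Delta)$ if $r<1$.

So the worst-case absorption time from one mutant is $\Theta(n^3)$ for $r>1$ and $\Theta(n^2)$ for $r<1$.

**Theorem 2.** As $n\to\infty$, with $G$ ranging over connected $n$-vertex graphs,
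$$\min_G\rho_r(G)=\frac{e^{\Theta(\sqrt{\log n})}}{n}\quad(r>1),\qquad \max_G\rho_r(G)=\exp\big(-e^{\Theta(\sqrt{\log n})}\big)\quad(r<1).$$

In particular, there are undirected suppressors with fixation probability $n^{-1+o(1)}$.

### Method and credit

We use the potential $\sum_{v\in S}1/d_v$ of [2], the continuous-time process of [3], and an exponential supermartingale as in [4, 5]. From [5] we take the ideas of barriers, minimal sets of small drift, weighted potentials, and the case split in Lemma 7.

The proof in [5] makes backtracking so unlikely that a union bound over the whole run applies, and this costs the extra factor. We allow backtracking and charge its expected amount to the growth of the potential (Lemma 10). A packing inequality then sums the costs over all scales with only constant loss (Lemma 9). We also replace the layered partition of [5] by a short bisection argument with a better exponent (Lemma 6). All proofs are self-contained.

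## 2. Preliminaries

Exchanging the two types turns the process with fitness $1/r$ started at $S$ into the process with fitness $r$ started at $V\setminus S$. We therefore **assume $r>1$** unless stated otherwise. Put
$$\beta=\min\{\tfrac13,\tfrac14\log r\},\qquad\lambda=e^\beta,\qquad K=\frac{\lambda}{\lambda-1},\qquad\kappa=\beta\lambda(\lambda^2-1).$$

### Cuts

Give the edge $xy$ weight $c_{xy}=1/(d_xd_y)$. Let $c(A,B)$ be the sum of $c_{xy}$ over adjacent pairs $(x,y)\in A\times B$. The *drift* of $A$ is $c(A)=c(A,V\setminus A)$. Write $\partial A$ for the set of adjacent pairs $(x,y)$ with $x\in A$ and $y\notin A$.

By connectedness, $c(A)\ge\Delta^{-2}$ unless $A\in\{\emptyset,V\}$. Checking one edge at a time gives the standard inequality
$$c(A\setminus B)+c(B\setminus A)\le c(A)+c(B).\tag{1}$$

**Lemma 3.** If $c(X)\le1/(2\Delta)$, then every $x\in X$ has at least $d_x/2$ neighbours in $X$. In particular $d_x\le2|X|$.

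*Proof.* Each neighbour of $x$ outside $X$ contributes at least $1/(d_x\Delta)$ to $c(X)$. ∎

### Continuous time

Let each vertex reproduce at rate equal to its fitness. Write $M_t$ for the state at time $t$ and $\tau$ for the absorption time. The states after successive reproductions form the discrete process. The total reproduction rate lies in $[n,rn]$, so
$$n\,\mathbb E\tau\le\mathbb ET\le rn\,\mathbb E\tau.\tag{2}$$
The generator is
$$\mathcal LF(S)=\sum_{(x,y)\in\partial S}\Big[\frac r{d_x}\big(F(S\cup\{y\})-F(S)\big)+\frac1{d_y}\big(F(S\setminus\{x\})-F(S)\big)\Big].$$
The chain is finite and absorbing. Hence $\mathbb E\tau<\infty$, and Dynkin's formula holds:
$$\mathbb EF(M_\tau)-F(M_0)=\mathbb E\int_0^\tau\mathcal LF(M_t)\,dt.$$

Let $\phi(S)=\sum_{v\in S}1/d_v$. Then $\mathcal L\phi(S)=(r-1)c(S)$, so
$$J:=\mathbb E\int_0^\tau c(M_t)\,dt\le\frac{|V\setminus M_0|}{r-1}.\tag{3}$$

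For $f:V\to[0,\infty)$, define
$$\phi_f(S)=\sum_{v\in S}\frac{f(v)}{d_v},\qquad D_f(S)=\sum_{(x,y)\in\partial S}c_{xy}\big(\lambda^2f(y)-f(x)\big).$$

**Lemma 4.** If $f(v)\le d_v$ for all $v$, then $\Psi=e^{-\beta\phi_f}$ satisfies $\mathcal L\Psi\le-\beta\lambda D_f\Psi$.

*Proof.* For $u\in[0,1]$ we have $1-e^{-\beta u}\ge\beta u/\lambda$ and $e^{\beta u}-1\le\beta\lambda u$. So the pair $(x,y)$ contributes at most $\beta c_{xy}(\lambda f(x)-r\lambda^{-1}f(y))$ to $\mathcal L\Psi/\Psi$. Now use $r\ge\lambda^4$. ∎

Let $\rho(S)$ denote the fixation probability from the state $S$.

**Lemma 5.** We have $\rho(S)\ge1-e^{-\beta\phi(S)}$. If $S\notin\{\emptyset,V\}$, the process started at $S$ spends expected total time at most $1/(\kappa c(S))$ in the state $S$.

*Proof.* Lemma 4 with $f=1$ gives $\mathcal L\Psi\le-\kappa c\Psi$. Therefore
$$\Psi(S)\ge\mathbb E\Psi(M_\tau)+\kappa\,\mathbb E\int_0^\tau c(M_t)\Psi(M_t)\,dt.$$
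The first term is at least $1-\rho(S)$. The second is at least $\kappa c(S)\Psi(S)$ times the expected time spent at $S$. ∎

## 3. Sets of small drift are hard to empty

**Definition.** A *guard* for $U\subseteq V$ of *strength* $m\ge1$ is a function $f:V\to[0,\infty)$ such that:

- **(G1)** $f$ vanishes outside $U$, and $f(v)\le\min\{d_v,m^2\}$ for all $v$;
- **(G2)** $\phi_f(V)\ge3m$;
- **(G3)** $D_f(S)\ge0$ for every $S\subseteq V$ with $m\le\phi_f(S)\le2m$.

A guard for a subset of $U$ is also a guard for $U$. We first construct guards for sets of small potential.

**Lemma 6.** There are constants $a_1\in(0,\beta/2]$ and $N_0$ such that the following holds. If
$$|X|=N\ge N_0,\qquad c(X)\le\frac1{2\Delta},\qquad\phi(X)\le e^{a_1\sqrt{\log N}},$$
then $X$ has a guard of strength at least $e^{a_1\sqrt{\log N}}$.

*Proof.* Put
$$\sigma=\sqrt{\log N},\quad w=e^{a_1\sigma},\quad\varepsilon=we^{-\sigma},\quad\gamma=\beta/\sigma,\quad I=\lceil\log_{3/2}(16\lambda w^2)\rceil.$$
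Since $I\le5a_1\sigma+O(1)$, we can choose $a_1$ small and then $N_0$ large so that $\sigma\ge1$ and
$$32\lambda w(2K)^I<e^\sigma,\qquad6\cdot2^I\le e^{\beta\sigma/2}.\tag{4}$$
The guard will be the function $d_v^\gamma$ restricted to a suitable subset of $X$.

**Step 1: weights.** For $v\in X$ let $p(v)=(d_v/(2N))^\gamma$ and $\nu(v)=p(v)/d_v$. Extend $\nu$ additively to subsets of $X$. Lemma 3 gives $d_v\le2N$, and $\gamma\le1$, so
$$p(v)\le1,\qquad\nu(v)\ge\frac1{2N}.\tag{5}$$
For edges inside $X$, let $b_{xy}=c_{xy}\min\{p(x),p(y)\}$. Define $b(A,B)$ in the same way as $c(A,B)$. For $A\subseteq X$ put
$$R(A)=b(A,X\setminus A)+2\varepsilon.$$

Call an edge inside $X$ *steep* if the degrees of its ends differ by a factor greater than $e^\sigma$. The steep edges whose lower-degree end is $x$ have total $c$-weight at most $d_x\cdot e^{-\sigma}d_x^{-2}$. So all steep edges together have $c$-weight at most $e^{-\sigma}\phi(X)\le\varepsilon$. Across any other edge inside $X$, the value of $p$ changes by a factor at most $e^{\sigma\gamma}=\lambda$. Finally, the edges leaving $X$ have total weight $c(X)\le1/\Delta\le\phi(X)/N\le\varepsilon$.

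It follows that, for $Y\subseteq A\subseteq X$,
$$\sum_{(x,y)\in\partial Y}c_{xy}p(x)\le\lambda b(Y,X\setminus Y)+2\varepsilon\le\lambda b(Y,A\setminus Y)+\lambda R(A).$$
Take any $S\subseteq V$ and let $Y=S\cap A$. The last display bounds the sum of the terms $c_{xy}f(x)$ in $D_f(S)$ for $f=p\mathbf 1_A$. The terms $\lambda^2c_{xy}f(y)$ sum to at least $\lambda^2b(Y,A\setminus Y)$. Hence
$$D_{p\mathbf 1_A}(S)\ge\lambda\big[(\lambda-1)b(Y,A\setminus Y)-R(A)\big].\tag{6}$$

**Step 2: bisection.** Let $H=\{v\in X:d_v\ge N/(2w)\}$. Since $\phi(X)\le w$, we have $|H|\ge N/2$.

Start with $A_0=X$. Given $A_i$, look for a set $S\subseteq V$ such that $Y=S\cap A_i$ satisfies
$$\tfrac13\nu(A_i)\le\nu(Y)\le\tfrac23\nu(A_i)\qquad\text{and}\qquad D_{p\mathbf 1_{A_i}}(S)<0.$$
If there is none, stop. Otherwise let $A_{i+1}$ be one of $Y$ and $A_i\setminus Y$ that contains at least half of $A_i\cap H$. By (6),
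$$R(A_{i+1})\le R(A_i)+b(Y,A_i\setminus Y)\le KR(A_i).$$
By induction,
$$\nu(A_i)\le(2/3)^iw,\qquad|A_i\cap H|\ge2^{-i-1}N,\qquad R(A_i)\le2K^i\varepsilon.\tag{7}$$

**Step 3: the procedure stops at some $i<I$.** Suppose $A_I$ is defined. Then $\nu(A_I)\le1/(16\lambda w)$.

Let $x\in A_I\cap H$. By (4), $4w\le e^\sigma$, so $p(x)\ge(4w)^{-\gamma}\ge1/\lambda$. Thus $\min\{p(x),p(y)\}\ge p(y)/\lambda$ for every $y\in X$. Lemma 3 and (5) give
$$b(\{x\},X)\ge\frac{d_x}2\cdot\frac1{\lambda d_x}\cdot\frac1{2N}=\frac1{4\lambda N}.$$
On the other hand,
$$b(\{x\},A_I)\le\frac{\nu(A_I)}{d_x}\le\frac1{8\lambda N}.$$
Subtract, and sum over $x\in A_I\cap H$. With (7) this gives
$$\frac{2^{-I}}{16\lambda}\le R(A_I)\le2K^Iwe^{-\sigma},$$
which contradicts (4).

**Step 4: the guard.** Let $A$ be the final set. Then $|A|\ge2^{-I}N$, so $\nu(A)\ge2^{-I-1}$ by (5). Put
$$P=(2N)^\gamma\ge e^{\beta\sigma},\qquad f=Pp\mathbf 1_A,\qquad m=P\nu(A)/3.$$
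By (4), $m\ge\sqrt P\ge e^{a_1\sigma}$. For $v\in A$ we have $f(v)=d_v^\gamma\le\min\{d_v,P\}$, which gives (G1). Condition (G2) holds with equality, and (G3) is the stopping condition. ∎

**Lemma 7.** For all sufficiently large $k\le n$, every nonempty $U$ with $c(U)\le1/(k\Delta)$ has a guard of strength at least $m_0=e^{(a_1/2)\sqrt{\log k}}$.

*Proof.* Suppose $\mathbf 1_U$ is not a guard of strength $m_0$. We claim that there is a nonempty $X\subseteq U$ with
$$\phi(X)\le3m_0,\qquad c(X)\le Kc(U).$$
If (G2) fails, take $X=U$. Otherwise (G3) fails for some $S$, and we take $X=S\cap U$. Then $m_0\le\phi(X)\le2m_0$ and
$$0>D_{\mathbf 1_U}(S)\ge(\lambda-1)c(X,U\setminus X)-c(U).$$
Hence $c(X)\le c(X,U\setminus X)+c(U)\le Kc(U)$, proving the claim.

For $k\ge2K$ we get $c(X)\le1/(2\Delta)$. Also $|X|\ge k/(2K)$. This is clear if $X=V$. Otherwise, any $(x,y)\in\partial X$ has $1/(d_x\Delta)\le c(X)\le K/(k\Delta)$, so $d_x\ge k/K$ and Lemma 3 applies.

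For large $k$ we therefore have $|X|\ge N_0$ and $3m_0\le e^{a_1\sqrt{\log|X|}}$. Apply Lemma 6 to $X$. ∎

Put $a=a_1/4$ and
$$\eta_k=\exp\big(-e^{a\sqrt{\log k}}\big).$$
Then $\eta_k<1/2$, and $\eta_k$ tends to zero faster than every power of $1/k$.

**Proposition 8.** There is a constant $k_0\ge2$, which we take to be a power of two, with the following property. Let $k_0\le k\le n$, and let $U\ne\emptyset$ satisfy $c(U)\le1/(k\Delta)$. Then there is a function $g_U:2^V\to[0,1]$ such that:

(i) $g_U(S)$ depends only on $S\cap U$, and $g_U(\emptyset)=1$;

(ii) $\mathcal Lg_U(S)\le\eta_k\,c(S\cap U,V\setminus S)$ for every $S$;

(iii) $g_U(S)\le\eta_k$ whenever $|V\setminus S|\le1$;

(iv) the average of $g_U$ over all subsets of $V$ is at most $\eta_k$.

*Proof.* Take a guard $f$ of strength $m\ge m_0$ from Lemma 7. If $k_0$ is large, both $\beta\lambda m^2e^{-\beta m}$ and $e^{-\beta m/4}$ are at most $\eta_k$. Define
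$$\tilde g(S)=e^{-\beta(\phi_f(S)-m)},\qquad g_U=\min\{1,\tilde g\}.$$
Property (i) is clear.

For (ii), suppose first that $\phi_f(S)\le m$. Then $g_U$ attains its maximum at $S$, so $\mathcal Lg_U(S)\le0$. Otherwise $g_U\le\tilde g$ with equality at $S$, so Lemma 4 gives
$$\mathcal Lg_U(S)\le\mathcal L\tilde g(S)\le-\beta\lambda D_f(S)\tilde g(S).$$
If $\phi_f(S)\le2m$, this is nonpositive by (G3). If $\phi_f(S)>2m$, then $\tilde g(S)\le e^{-\beta m}$, and (G1) gives $-D_f(S)\le m^2c(S\cap U,V\setminus S)$. This proves (ii).

For (iii), we have $\phi_f(S)\ge3m-1\ge2m$, so $g_U(S)\le e^{-\beta m}$.

For (iv), use $1-e^{-z}\ge5z/6$ on $[0,1/3]$. The average of $\tilde g$ is
$$e^{\beta m}\prod_v\frac{1+e^{-\beta f(v)/d_v}}2\le\exp\Big(\beta m-\frac5{12}\beta\phi_f(V)\Big)\le e^{-\beta m/4}.\qquad∎$$

## 4. Upper bounds on the absorption time

A *scale* is a power of two $k$ with $k_0\le k\le\Delta$. For a scale $k$, a *$k$-core* is an inclusion-minimal set among the sets $U\notin\{\emptyset,V\}$ with $c(U)\le1/(k\Delta)$. Let $\mathcal U_k$ be the family of $k$-cores. We need two facts about them.

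- **Each core induces a connected subgraph.** A component of $G[U]$ has drift at most $c(U)$, so by minimality it equals $U$.
- **Distinct $k$-cores are disjoint.** If $U$ and $U'$ intersected, then $U\setminus U'$ and $U'\setminus U$ would be nonempty proper subsets of $k$-cores. Both would have drift greater than $1/(k\Delta)$, contradicting (1).

### Packing cores across scales

**Lemma 9.** $\sum_k k\,|\mathcal U_k|\le20n$, where the sum is over all scales.

*Proof.* For a core $U$, let $k(U)$ be the largest scale at which it is a core. Let $d(U)=\max_{v\in U}d_v$ and $\alpha(U)=k(U)/d(U)$. Every $(x,y)\in\partial U$ satisfies $d_xd_y\ge k(U)\Delta$, so
$$d_y\ge\alpha(U)\Delta.\tag{8}$$
In particular $\alpha(U)\le1$. Summing a geometric series and then using Lemma 3,
$$\sum_kk|\mathcal U_k|\le2\sum_Uk(U)\le4\sum_U\alpha(U)|U|=4\sum_{v\in V}\sum_{U\ni v}\alpha(U).$$

Fix $v\in V$ and $s\in(0,1]$, and consider the cores that contain $v$ and have $\alpha\ge s$. By disjointness, they have distinct values of $k(\cdot)$. Let $U$ be the one with the smallest value, and let $U'$ be any other.

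Since $c(U')\le1/(k(U)\Delta)$, minimality of $U$ gives $U'\not\subseteq U$. The set $U'$ is connected and meets $U$, so it contains a vertex $y\notin U$ adjacent to $U$. By (8), $d(U')\ge s\Delta$. Hence
$$s^2\Delta\le k(U')\le\Delta.$$
There are therefore at most $2+2\log_2(1/s)$ such cores, including $U$. It follows that
$$\sum_{U\ni v}\alpha(U)\le\int_0^1\big(2+2\log_2(1/s)\big)\,ds=2+\frac2{\log2}<5.\qquad∎$$

### Counting losses

Give each core $U$ a status, either *held* or *lost*. Just before time $0$, every core is held. A held core becomes lost as soon as $M_t\cap U=\emptyset$, which may happen at $t=0$. A lost core becomes held as soon as $U\subseteq M_t$. Let $\Lambda_U$ be the number of times $U$ becomes lost.

For $U\in\mathcal U_k$, take $g_U$ from Proposition 8 with parameter $k$. Put
$$\Gamma_k=\sum_{U\in\mathcal U_k}\big(g_U(M_0)-g_U(V)\big).$$

**Lemma 10.** For every scale $k$, $\ \sum_{U\in\mathcal U_k}\mathbb E\Lambda_U\le2(\Gamma_k+\eta_kJ)$.

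*Proof.* Fix $U$ and write $g=g_U$. Let $\Lambda_U(t)$ count the losses up to and including time $t$, and define
$$Z_t=(1-g(V))\Lambda_U(t)+\begin{cases}g(M_t)&\text{if $U$ is held at time $t$},\\ g(V)&\text{if $U$ is lost at time $t$}.\end{cases}$$
By property (i), $Z_0=g(M_0)$ and $Z_\tau=(1-g(V))\Lambda_U+g(V)$.

At a jump made while $U$ is held, including one that causes a loss, $Z_t$ and $g(M_t)$ change by the same amount. At a jump made while $U$ is lost, $Z_t$ does not change. Dynkin's formula and property (ii) give
$$\mathbb EZ_\tau-Z_0=\mathbb E\int_0^\tau\mathbf 1_{\{U\text{ held}\}}\,\mathcal Lg(M_t)\,dt\le\eta_k\,\mathbb E\int_0^\tau c(M_t\cap U,V\setminus M_t)\,dt.$$
By property (iii), $1-g(V)\ge1/2$. Now sum over $U\in\mathcal U_k$. These sets are disjoint, so the integrands on the right sum to at most $c(M_t)$. ∎

### Proof of Theorem 1(a) and (b)

Call a state $S$ a *$k$-barrier* if
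$$\frac1{4k\Delta}<c(S)\le\frac1{2k\Delta}.$$
Every non-absorbing state has drift at least $\Delta^{-2}$. So it is either a $k$-barrier for some scale $k$, or has drift greater than $1/(2k_0\Delta)$. The expected time spent in states of the second kind is at most $2k_0\Delta J$.

Fix a scale $k$. Let $S_1,\dots,S_{N_k}$ be the distinct $k$-barriers visited, in order of first visit. Put $S_0=V$, which matches the initial status of the cores.

For $1\le i\le N_k$, at least one of $S_{i-1}\setminus S_i$ and $S_i\setminus S_{i-1}$ is nonempty. That set is not $V$, and by (1) its drift is at most $1/(k\Delta)$. So it contains a $k$-core. This core lies inside one of $S_{i-1},S_i$ and is disjoint from the other, so its status changes between the two first visits. For $i=1$, the earlier moment is just before time $0$.

Each core $U$ starts held, so it changes status at most $2\Lambda_U$ times. Lemma 10 gives
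$$\mathbb EN_k\le4(\Gamma_k+\eta_kJ).$$
By Lemma 5 and the strong Markov property, the expected time spent at $k$-barriers is at most
$$\sum_{k\text{-barriers }S}\frac{\mathbb P(S\text{ is visited})}{\kappa c(S)}\le\frac{4k\Delta}\kappa\,\mathbb EN_k.$$
Since $\sum_kk\eta_k=O(1)$, summing over the scales gives
$$\mathbb E\tau=O\Big(\Delta J+\Delta\sum_kk\Gamma_k\Big).\tag{9}$$

**Arbitrary initial state.** Here $J=O(n)$ by (3), and $\Gamma_k\le|\mathcal U_k|$. Lemma 9 and (9) give $\mathbb E\tau=O(n\Delta)$. By (2), $\mathbb ET=O(n^2\Delta)$. Exchanging types covers fitness less than $1$.

**A single disadvantageous mutant.** After exchanging types, $M_0=V\setminus\{v\}$, so $J=O(1)$. At most one $k$-core contains $v$, so properties (i) and (iii) give $\Gamma_k\le\eta_k$. Thus $\mathbb E\tau=O(\Delta)$ and $\mathbb ET=O(n\Delta)$.

**Conditioning on fixation.** Let $\tau'$ be the first time that $M_t=\emptyset$ or $\phi(M_t)\ge1$. Since $\phi(V)\ge1$, we have $\tau'\le\tau$. Put $q=\mathbb P(M_{\tau'}\ne\emptyset)$. Jumps of $\phi$ have size at most $1$, so
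$$(r-1)\Delta^{-2}\,\mathbb E\tau'\le\mathbb E\phi(M_{\tau'})-\phi(M_0)\le2q.$$
Applying the unconditional bound from time $\tau'$ gives $\mathbb E\tau=O(qn\Delta)$. Lemma 5 gives $\rho(M_0)\ge q(1-e^{-\beta})$. Hence
$$\mathbb E[T\mid\text{fixation}]\le\frac{\mathbb ET}{\rho(M_0)}=O(n^2\Delta).\qquad∎$$

## 5. Lower bounds: proof of Theorem 1(c)

Let $\ell=\lfloor\Delta/4\rfloor$. Suppose first that $\ell\ge4\max\{r,1\}$. Divide the $n$ vertices into $m=\lfloor n/(\ell+1)\rfloor\ge2$ stars, each with between $\ell$ and $2\ell$ leaves. Join the centres $x_1,\dots,x_m$ in a path. This tree has maximum degree at most $2\ell+2\le\Delta$.

**Fitness $r>1$.** With probability $\Omega(1)$, the initial mutant is a leaf of a star with index $i_0\le m/2$. Condition on such a start. By Lemma 5, fixation has probability at least $1-e^{-\beta}$.

Let $I=I_t$ be the largest index of a star in which some leaf has been a mutant by time $t$. Put
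$$F_t=I+\frac r\ell\sum_{j>I,\ x_j\in M_t}2^{j-I}.$$
Consider a mutant centre $x_j$ with $j>I$.

- It reproduces onto its leaves at rate at most $r$. This increases $F$ by at most $j-I\le2^{j-I}/2$.
- It reproduces onto adjacent centres at rate at most $r$. This increases $F$ by at most $(2r/\ell)2^{j-I}$.
- Its leaves are all non-mutants, and they overwrite it at rate at least $\ell$. This decreases $F$ by $(r/\ell)2^{j-I}$.

Together these contribute at most $r2^{j-I}(\frac12+\frac{2r}\ell-1)\le0$ to the expected rate of change of $F$. The only other transition that can increase $F$ is reproduction from $x_I$ onto $x_{I+1}$. It has rate at most $r/\ell$ and increases $F$ by at most $2r/\ell$.

We always have $F_\tau\ge F_0=i_0$, and $F_\tau=m$ on fixation. Therefore
$$(1-e^{-\beta})\frac m2\le\mathbb E[F_\tau-F_0]\le\frac{2r^2}{\ell^2}\,\mathbb E\tau.$$
So $\mathbb E\tau=\Omega(n\Delta)$, and (2) gives $\mathbb ET=\Omega(n^2\Delta)$.

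**Fitness $r<1$.** With probability at least $1/2$, the initial mutant is a leaf. Absorption then requires overwriting either that leaf or a fixed second leaf. In each step, a given leaf is overwritten with probability at most $1/(rn\ell)$. Hence $\mathbb ET=\Omega(n\Delta)$.

**Bounded $\Delta$.** If $\ell<4\max\{r,1\}$, then $\Delta=O(1)$ and we use the $n$-vertex path. For $r>1$, the mutants form an interval, which gains vertices at rate at most $2r$. Fixation has probability $\Omega(1)$ by Lemma 5, so $\mathbb E\tau=\Omega(n)$ and $\mathbb ET=\Omega(n^2)$. For $r<1$, each vertex is overwritten with probability $O(1/n)$ per step, so the two-vertex argument above gives $\mathbb ET=\Omega(n)$. ∎

## 6. Fixation probabilities: proof of Theorem 2

Again let $r>1$. We treat the fitnesses $r$ and $1/r$ together, using the graphical construction of additive processes due to Harris [6].

For each ordered adjacent pair $(x,y)$, take two independent Poisson clocks. At rate $1/d_x$, the vertex $y$ takes the type of $x$. At rate $(r-1)/d_x$, the vertex $y$ becomes a mutant if $x$ is a mutant. This constructs the processes $M^S$ from all initial states $S$ at once. Both updates preserve unions, so $M^S_t=\bigcup_{v\in S}M^{\{v\}}_t$.

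Let $\xi$ be the random set of vertices $v$ for which $M^{\{v\}}$ fixates. Almost surely every $M^{\{v\}}$ absorbs, so $M^S$ fixates exactly when $S\cap\xi\ne\emptyset$. Thus
$$\rho(S)=\mathbb P(S\cap\xi\ne\emptyset),\qquad n\rho_r(G)=\mathbb E|\xi|.\tag{10}$$
In particular, $\rho$ is subadditive.

### Bounds for all graphs

Apply Proposition 8 with $U=V$ and $k=n$. Properties (i) and (ii), together with (3), show that for every initial state $S$,
$$1-\rho(S)\le\mathbb Eg_V(M_\tau)\le g_V(S)+\frac{n\eta_n}{r-1}.\tag{11}$$
Put
$$\zeta=\eta_n\Big(1+\frac n{r-1}\Big)=\exp\big(-e^{\Omega(\sqrt{\log n})}\big).$$
Taking $S=V\setminus\{v\}$ in (11) and using property (iii) gives $\rho_{1/r}(G)\le\zeta$.

Next, average (11) over all $S\subseteq V$. By (10), the left side averages to $\mathbb E2^{-|\xi|}$. Jensen's inequality and property (iv) give
$$2^{-\mathbb E|\xi|}\le\mathbb E2^{-|\xi|}\le\zeta.$$
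Hence $n\rho_r(G)\ge\log_2(1/\zeta)=e^{\Omega(\sqrt{\log n})}$.

### A graph attaining both bounds

Let $n$ be large, and put
$$Q=\lceil16r^2\rceil,\quad h=\lfloor\sqrt{\log_2n}\rfloor-1,\quad B=2^h,\quad\Sigma=\sum_{i=0}^{h-1}Q^{h-i}B^{i+2},\quad L=\lfloor n/\Sigma\rfloor-1.$$
Since $B\ge2Q$, we have $QB^{h+1}\le\Sigma\le2QB^{h+1}$. Also $2^{h+1}\le n/B^{h+1}<2^{3h+4}$, so
$$2^h/Q-2\le L\le2^{3h+4}.$$

Partition $n$ vertices into layers $V_0,\dots,V_h$ with
$$|V_i|=LQ^{h-i}B^{i+2}\quad(i<h),\qquad|V_h|=n-L\Sigma\in[\Sigma,2\Sigma).$$
Make $V_h$ a clique. For $i<h$, join each vertex of $V_i$ to $B^{i+1}$ vertices of $V_{i+1}$, assigning the upper endpoints cyclically. Since $B^{i+1}\le|V_{i+1}|$, the resulting graph $G$ is simple. It is connected and has diameter at most $2h+1$.

For $x\in V_i$ with $i\ge1$, let $\delta_x$ be its number of neighbours in $V_{i-1}$. The cyclic assignment gives
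$$\delta_x=QB^{i-1}\quad(1\le i<h),\qquad\delta_x\ge\lfloor LB^h/4\rfloor\ge4rB^h\quad(i=h).$$
Every vertex of $V_i$ has degree at least $B^{i+1}$. If $i<h$, its degree is at most $2B^{i+1}$.

**Fitness $r$.** The equation $\mathcal L\rho(\{x\})=0$ and subadditivity give
$$\rho(\{x\})\sum_{y\sim x}\frac1{d_y}=\frac r{d_x}\sum_{y\sim x}\big(\rho(\{x,y\})-\rho(\{x\})\big)\le\frac r{d_x}\sum_{y\sim x}\rho(\{y\}).$$
Let $p_i=\max_{x\in V_i}\rho(\{x\})$, and set $p_{h+1}=p_h$. For $x\in V_i$ with $i\ge1$, the sum on the left is at least $\delta_x/(2B^i)$. Therefore
$$\rho(\{x\})\le\frac{2rB^i}{\delta_x}\Big(\frac{\delta_x}{d_x}p_{i-1}+p_{i+1}\Big)\le\frac{2r}Bp_{i-1}+\frac{2rB^i}{\delta_x}p_{i+1}.\tag{12}$$

We claim that $p_i\le(4r/B)p_{i-1}$ for $1\le i\le h$. By (12), it suffices to show that the last term there is at most $p_i/2$. For $i=h$ this follows from $\delta_x\ge4rB^h$. For $i<h$, downward induction bounds that term by
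$$\frac{2rB}Q\cdot\frac{4r}B\,p_i\le\frac{p_i}2.$$
This proves the claim, so $p_i\le(4r/B)^i$.

For large $n$, the bound $|V_i|\le LQ^{h-i}B^{i+2}$ also holds for $i=h$. Since $4r\le Q$,
$$q:=n\rho_r(G)\le\sum_{i=0}^h|V_i|(4r/B)^i\le(h+1)LB^2Q^h=e^{O(\sqrt{\log n})}.$$

**Fitness $1/r$.** By (10) and Markov's inequality, $\mathbb P(|\xi|\le2q)\ge1/2$. There are at most $(n+1)^{2q}$ sets of size at most $2q$. So some such set $Y$ satisfies
$$\mathbb P(\xi=Y)\ge\tfrac12(n+1)^{-2q}.$$
By (10), the fitness-$r$ process goes extinct with at least this probability from any state disjoint from $Y$.

Start from $V\setminus\{v\}$ for any $v$. By the diameter bound, a prescribed sequence of at most $2q(2h+1)$ non-mutant reproductions leads to a state disjoint from $Y$. In the discrete process, each of these steps has probability at least $1/(rn^2)$. Exchanging types,
$$\rho_{1/r}(G)\ge\tfrac12(n+1)^{-2q}(rn^2)^{-2q(2h+1)}\ge\exp\big(-e^{O(\sqrt{\log n})}\big).$$
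This completes the proof of Theorem 2. ∎
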